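\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Assumption}{Assumption}[section]
\newtheorem{Definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\sP}{\mathscr P}
\newcommand{\sT}{\mathscr T}
\newcommand{\sH}{\mathscr H}
\newcommand{\sS}{\mathscr S}
\newcommand{\cS}{\llbracket N\rrbracket}
\newcommand{\ud}{\mathrm d}
\newcommand{\MQH}{\mathrm{MQH}}
\newcommand{\MP}{\mathrm{MP}}
\newcommand{\RM}{\mathrm{RM}}
\newcommand{\KP}{\mathrm{KP}}
\newcommand{\RK}{\mathrm{RK}}

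\title{A short proof of the Kantorovich representation\\ of the multiple quantile hedging price}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bénézet, Chassagneux and Yang proved that, in a complete non-linear market, the multiple quantile hedging price is the value of a Kantorovich transport problem. We give a short proof of this theorem under the same assumptions. A choice of nested events turns a hedging strategy into a transport map. Conversely, a transport plan is rounded to a map just before maturity, and the cost of rounding is bounded by a single orthogonality identity. In linear markets, we also recover their dual formula from a subgradient in finite dimension, under weaker assumptions.
\end{abstract}

\section{Introduction}

In this work, we revisit the multiple quantile hedging (MQH) problem of Bénézet, Chassagneux and Yang \cite{BCY}. The seller of a derivative is given random wealth levels $G^1\le\dots\le G^N$ and a probability $\mu$ on $\{1,\dots,N\}$. She wants her terminal wealth to reach each level $G^n$ with probability at least $\mu(\{n,\dots,N\})$. The MQH price is the infimum of the initial capitals that make this possible.

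The main theorem of \cite{BCY} identifies this price with the infimum of the replication prices of the mixtures $\sum_n P^nG^n$, where $P$ is a random probability vector with mean $\mu$. Such a $P$ is a transport plan from the physical measure to $\mu$. The theorem thus exchanges non-convex constraints in probability for linear ones. It holds for all Lipschitz wealth dynamics, with no convexity assumption on the pricing rule.

The problem extends the quantile hedging of Föllmer and Leukert \cite{FL} and the P\&L matching of Bouchard and Vu \cite{BV}. For a single constraint, Bouchard, Elie and Touzi \cite{BET} encoded the probability of success in a controlled martingale. Bouchard, Elie and Réveillac \cite{BER} carried this idea over to backward stochastic differential equations (BSDEs). Both papers show, under suitable assumptions, that the terminal condition can be replaced by its convex envelope. This is a forerunner of the Kantorovich representation, and the starting point of the numerical analysis in \cite{BNP}. Xu, Xu and Zhou \cite{XXZ} minimise a non-linear price over payoffs with a given law, using a short Brownian increment as a cheap source of randomness. For the theorem itself, the only proof we know is that of \cite{BCY}.

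That proof has two substantial parts. The first \cite[Section 2.3]{BCY} lowers a plan whose marginal dominates $\mu$ to a plan with marginal $\mu$, by an induction in which martingales are shifted, stopped and pasted together. The second \cite[Section 2.4]{BCY} draws a map from a plan using the Brownian increment over $[T-\epsilon,T]$. The error is then split into four terms, which involve BSDEs with two different horizons. They are controlled by $L^2$ stability and by a separate estimate of order $\epsilon^{1/4}$ \cite[Appendix B]{BCY}.

We keep the drawing procedure, which is due to \cite{BCY}, and simplify the rest in two ways.
\begin{itemize}
\item The first part disappears. We arrange the inequalities in one cycle, so that surplus probability is only ever removed from \emph{events}. For this, the intermediate value theorem is enough.
\item In the second part, we linearise the difference of the two prices, as in the classical proof of the comparison theorem \cite{EPQ}. The rounding error has zero conditional mean at time $T-\epsilon$, while the deflator and the levels are almost known by then. The estimate reduces to the identity \eqref{eq:key} and the Cauchy--Schwarz inequality.
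\end{itemize}
The only result on BSDEs that we quote is existence and uniqueness, and we use no statement from \cite{BCY}.

Section \ref{se:mqh} sets up the problem and proves the theorem. Section \ref{se:linear} gives a short proof of the second main result of \cite{BCY}, the dual formula in linear markets.

\paragraph{Notations.}
\begin{itemize}
\item $(\Omega,\mathcal A,\bP)$ is a complete probability space carrying an $m$-dimensional Brownian motion $W$, with augmented natural filtration $(\cF_t)$. The horizon is $T>0$, and $\E_t:=\E[\,\cdot\,|\cF_t]$.
\item $|\cdot|$ is the Euclidean norm. $L^2$ is the space of square integrable $\cF_T$-measurable variables, scalar or vector valued, with norm $\|X\|:=\E[|X|^2]^{1/2}$.
\item $\sH^2$ is the space of progressively measurable processes $Z$ with $\E\int_0^T|Z_t|^2\ud t<\infty$. $\sS^2$ is the space of continuous adapted processes $Y$ with $\sup_{t\le T}|Y_t|\in L^2$.
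\item $\cS:=\{1,\dots,N\}$. Probabilities on $\cS$ are identified with points $q=(q^n)$ of the unit simplex $\Sigma\subset\R^N$, whose vertices are $e_1,\dots,e_N$. We set $\bar F_q(n):=\sum_{k\ge n}q^k$, so that $\bar F_q(1)=1$ and $\bar F_q(N+1)=0$. We write $q\succeq\mu$ if $\bar F_q\ge\bar F_\mu$.
\end{itemize}

\section{The MQH price in a non-linear market}\label{se:mqh}

We first describe the market and linearise its pricing rule (Lemma \ref{le:lin}). We then define the MQH price and the transport problems, and pass from strategies to maps (Proposition \ref{pr:nested}). Finally, we pass from plans to maps (Proposition \ref{pr:round}), which closes the cycle and gives Theorem \ref{th:main}.

\subsection{Market model}

The market enters only through the wealth equation. An initial capital $y\in\R$ and an $\R^m$-valued strategy $\nu\in\sH^2$ generate the wealth
\begin{equation}\label{eq:wealth}
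Y^{y,\nu}_t=y-\int_0^tf(s,Y^{y,\nu}_s,\nu_s)\,\ud s+\int_0^t\nu_s^\top\ud W_s,\qquad t\in[0,T].
\end{equation}

\begin{Assumption}\label{ass:f}
The driver $f:\Omega\times[0,T]\times\R\times\R^m\to\R$ is measurable, $f(\cdot,y,z)$ is progressively measurable for each $(y,z)$, and $f(\cdot,0,0)\in\sH^2$. For some constant $L$, almost surely and for all $t,y,y',z,z'$,
\[
|f(t,y,z)-f(t,y',z')|\le L\,(|y-y'|+|z-z'|).
\]
\end{Assumption}

Equation \eqref{eq:wealth} then has a unique solution in $\sS^2$. The existence and uniqueness theorem for BSDEs reads as follows.

\begin{Theorem}[{\cite{PP}, \cite[Theorem 2.1]{EPQ}}]\label{th:PP}
Under Assumption \ref{ass:f}, for each real $\xi\in L^2$ there is exactly one pair $(y,\nu)\in\R\times\sH^2$ such that $Y^{y,\nu}_T=\xi$ a.s.
\end{Theorem}

This $y$ is the replication price of $\xi$, denoted $Y_0[\xi]$. In particular, $Y_0[Y_T^{y,\nu}]=y$ for all $(y,\nu)$.

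The next lemma is the standard linearisation, see \cite[Section 2]{EPQ}. The deflator $\Gamma$ depends on the two payoffs, but its bounds do not.

\begin{Lemma}\label{le:lin}
Under Assumption \ref{ass:f}, there is a constant $C$, depending only on $L$ and $T$, with the following property. For all real $\xi,\xi'\in L^2$, there is a positive adapted process $\Gamma$ such that
\begin{gather}
Y_0[\xi]-Y_0[\xi']=\E[\Gamma_T(\xi-\xi')],\label{eq:lin}\\
\|\Gamma_t\|\le C\quad\text{and}\quad\|\Gamma_T-\Gamma_t\|\le C\sqrt{T-t},\qquad t\in[0,T].\label{eq:Gamma}
\end{gather}
In particular, $Y_0[\cdot]$ is non-decreasing.
\end{Lemma}

\begin{proof}
Let $(Y,Z)$ and $(Y',Z')$ be the wealth processes and strategies replicating $\xi$ and $\xi'$. Put $\delta Y:=Y-Y'$, $\delta Z:=Z-Z'$, $\delta f:=f(\cdot,Y,Z)-f(\cdot,Y',Z')$ and
\[
(a,b):=\frac{\delta f}{|\delta Y|^2+|\delta Z|^2}\,(\delta Y,\delta Z),\qquad\text{with }0/0:=0.
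\]
Then $\delta f=a\,\delta Y+b^\top\delta Z$, and $(a,b)$ is bounded by $K:=\sqrt2L$. Let $\Gamma>0$ be the stochastic exponential solving
\begin{equation}\label{eq:sde}
\ud\Gamma_t=\Gamma_t\,(a_t\,\ud t+b_t^\top\ud W_t),\qquad\Gamma_0=1.
\end{equation}
Doob's inequality and Gronwall's lemma give $\|\sup_{t\le T}\Gamma_t\|\le C_0$, where $C_0$ depends only on $K$ and $T$. Integrating \eqref{eq:sde} over $[t,T]$ and using Itô's isometry, we get $\|\Gamma_T-\Gamma_t\|\le KC_0(T-t+\sqrt{T-t})$. This proves \eqref{eq:Gamma}.

By Itô's formula, $\ud(\Gamma\,\delta Y)=\Gamma\,(\delta Z+\delta Y\,b)^\top\ud W$. The local martingale $\Gamma\,\delta Y$ is dominated by the integrable variable $\sup_t\Gamma_t\,\sup_t|\delta Y_t|$. It is therefore a martingale, which gives \eqref{eq:lin}.
\end{proof}

\subsection{The problem and its transport formulations}

Fix $\mu\in\Sigma$ and a vector of wealth levels $G=(G^1,\dots,G^N)$.

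\begin{Assumption}\label{ass:G}
$G\in L^2$ and $G^1\le\dots\le G^N$ a.s.
\end{Assumption}

After changing $G$ on a null set, these inequalities hold everywhere.

\begin{Definition}[MQH price]
A pair $(y,\nu)\in\R\times\sH^2$ is \emph{admissible} if
\[
\bP(Y_T^{y,\nu}\ge G^n)\ge\bar F_\mu(n)\qquad\text{for all }n\in\cS.
\]
The price $V_\MQH$ is the infimum of $y$ over all admissible pairs.
\end{Definition}

A \emph{plan} is an $\cF_T$-measurable variable $P$ with values in $\Sigma$. Its marginal is $\E[P]$, and its payoff is $G\cdot P=\sum_nG^nP^n$. A \emph{map} is an $\cF_T$-measurable variable $\chi$ with values in $\cS$. We identify it with the plan $e_\chi$, whose marginal is the law of $\chi$ and whose payoff is $G^\chi$.

\begin{Definition}[Transport problems]
Let $\sP_\mu$ (resp.\ $\sP^+_\mu$) be the set of plans with $\E[P]=\mu$ (resp.\ $\E[P]\succeq\mu$). Let $\sT_\mu$ (resp.\ $\sT_\mu^+$) be the subset consisting of maps. The Monge and Kantorovich values and their relaxed versions are
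\begin{align*}
V_\MP&:=\inf_{\chi\in\sT_\mu}Y_0[G^\chi],& V_\KP&:=\inf_{P\in\sP_\mu}Y_0[G\cdot P],\\
V_\RM&:=\inf_{\chi\in\sT^+_\mu}Y_0[G^\chi],& V_\RK&:=\inf_{P\in\sP^+_\mu}Y_0[G\cdot P].
\end{align*}
\end{Definition}

The inclusions between these four sets give
\begin{equation}\label{eq:incl}
V_\RK\le V_\KP\le V_\MP\qquad\text{and}\qquad V_\RK\le V_\RM\le V_\MP.
\end{equation}
It therefore suffices to show that $V_\MP\le V_\MQH\le V_\RK$. We begin with the first inequality.

\begin{Proposition}\label{pr:nested}
Under Assumptions \ref{ass:f} and \ref{ass:G}, $V_\MP\le V_\MQH$.
\end{Proposition}

\begin{proof}
Let $(y,\nu)$ be admissible. The events $B_n:=\{Y_T^{y,\nu}\ge G^n\}$ decrease with $n$. Starting from $A_{N+1}:=\emptyset$, we choose $A_N,\dots,A_1\in\cF_T$ in turn so that
\[
A_{n+1}\subset A_n\subset B_n\qquad\text{and}\qquad\bP(A_n)=\bar F_\mu(n).
\]
This is possible. Indeed $A_{n+1}\subset B_n$, so as $c$ runs through $[-\infty,\infty]$, the probability of $A_{n+1}\cup(B_n\cap\{W^1_T\le c\})$ moves continuously from $\bar F_\mu(n+1)\le\bar F_\mu(n)$ to $\bP(B_n)\ge\bar F_\mu(n)$.

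Set $\chi:=n$ on $A_n\setminus A_{n+1}$, and $\chi:=1$ on the null set $\Omega\setminus A_1$. Then $\chi\in\sT_\mu$ and $G^\chi\le Y_T^{y,\nu}$ a.s. By monotonicity, $V_\MP\le Y_0[G^\chi]\le y$.
\end{proof}

\subsection{The Kantorovich representation}

The second inequality rests on the following proposition, which we prove right after the theorem.

\begin{Proposition}\label{pr:round}
Under Assumptions \ref{ass:f} and \ref{ass:G}, for every plan $P$ and every $t\in[0,T)$, there is a map $\chi$ with law $\E[P]$ such that
\[
\big|Y_0[G^\chi]-Y_0[G\cdot P]\big|\le\varepsilon(t):=2C\left(\sqrt{T-t}\,\|G\|+\|G-\E_t[G]\|\right),
\]
where $C$ is the constant of Lemma \ref{le:lin}. Moreover, $\varepsilon(t)\to0$ as $t\uparrow T$.
\end{Proposition}

\begin{Theorem}[Bénézet--Chassagneux--Yang]\label{th:main}
Under Assumptions \ref{ass:f} and \ref{ass:G}, for every probability $\mu$ on $\cS$,
\[
V_\MQH=V_\KP=V_\MP=V_\RK=V_\RM.
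\]
\end{Theorem}

\begin{proof}[Proof of Theorem \ref{th:main}]
By \eqref{eq:incl} and Proposition \ref{pr:nested}, only $V_\MQH\le V_\RK$ remains. Take $P\in\sP_\mu^+$ and $t<T$, and let $\chi$ be given by Proposition \ref{pr:round}. Since the levels are ordered,
\[
\bP(G^\chi\ge G^n)\ge\bP(\chi\ge n)\ge\bar F_\mu(n),\qquad n\in\cS.
\]
The pair replicating $G^\chi$ is thus admissible, and $V_\MQH\le Y_0[G^\chi]\le Y_0[G\cdot P]+\varepsilon(t)$. Let $t\uparrow T$, then take the infimum over $P$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:round}]
\textbf{Step 1.} We draw $\chi$ as in \cite{BCY}. With $\mathcal N$ the standard normal distribution function, the $\cF_T$-measurable variable
\[
U:=\mathcal N\!\left(\frac{W^1_T-W^1_t}{\sqrt{T-t}}\right)
\]
is uniform on $(0,1)$ and independent of $\cF_t$. Take a $\Sigma$-valued version of $\E_t[P]$ and set
\[
\chi:=\min\big\{n\in\cS:\ \E_t[P^1]+\dots+\E_t[P^n]\ge U\big\}.
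\]
By independence, $\E_t[e_\chi]=\E_t[P]$. Hence $\chi$ has law $\E[P]$, and the rounding error $D:=e_\chi-P$ satisfies $\E_t[D]=0$ and $|D|\le2$.

\smallskip\noindent
\textbf{Step 2.} Let $\Gamma$ be given by Lemma \ref{le:lin} for the payoffs $G^\chi$ and $G\cdot P$. The vector $\Gamma_t\,\E_t[G]$ is integrable and $\cF_t$-measurable, so $\E[\Gamma_t\,\E_t[G]\cdot D]=0$. Subtracting this term from \eqref{eq:lin} gives
\begin{equation}\label{eq:key}
Y_0[G^\chi]-Y_0[G\cdot P]=\E[\Gamma_T\,G\cdot D]
=\E\Big[\Big((\Gamma_T-\Gamma_t)\,G+\Gamma_t\,(G-\E_t[G])\Big)\cdot D\Big].
\end{equation}
By the Cauchy--Schwarz inequality and \eqref{eq:Gamma}, the right-hand side is at most $\varepsilon(t)$ in absolute value.

Finally, since $W$ is continuous, $\cF_T$ is generated by $\bigcup_{t<T}\cF_t$. The martingale convergence theorem then gives $\|G-\E_t[G]\|\to0$ as $t\uparrow T$.
\end{proof}

\begin{Remark}
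An approximation cannot be avoided, because the Monge infimum need not be attained; compare \cite[Section 3.2]{XXZ}. Take $f(t,y,z)=|z|$, $G=(0,1)$ and $\mu=(\frac12,\frac12)$. If $\nu$ replicates $\xi$, then \eqref{eq:wealth} gives $Y_0[\xi]=\E[\xi]+\E\int_0^T|\nu_s|\,\ud s$. Thus $Y_0[\xi]\ge\E[\xi]$, with equality only for constant $\xi$. The constant plan $P=\mu$ has price $\frac12=V_\KP$, while every map with law $\mu$ costs strictly more.
\end{Remark}

\section{Linear markets: duality}\label{se:linear}

We now turn to the dual formula on which the numerical method of \cite{BCY} is built.

\subsection{Linear pricing}

\begin{Assumption}\label{ass:lin}
$f(t,y,z)=a_ty+b_t^\top z$, where $(a,b)$ is bounded and progressively measurable.
\end{Assumption}

Let $\Gamma$ solve \eqref{eq:sde} with these coefficients. The Itô computation in Lemma \ref{le:lin}, with $\xi'=0$, gives $Y_0[\xi]=\E[\Gamma_T\xi]$. The vector $H:=\Gamma_TG$ is integrable and satisfies $H^1\le\dots\le H^N$. Theorem \ref{th:main} becomes
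\begin{equation}\label{eq:v}
V_\MQH=v(\mu),\qquad\text{where }v(q):=\inf_{P\in\sP_q}\E[H\cdot P],\quad q\in\Sigma.
\end{equation}
This is a semi-discrete transport problem \cite[Chapter 5]{PC}, with dual criterion
\[
J(\Phi):=\E\Big[\min_{n\in\cS}(H^n-\Phi^n)\Big]+\Phi\cdot\mu,\qquad\Phi\in\R^N.
\]

\subsection{The dual formula}

In \cite[Section 3.2]{BCY}, the formula below is derived from the Fenchel--Moreau theorem in $L^2$, assuming that $G$ has a moment of order greater than $2$. Since $\mu$ lives in a finite-dimensional space, the classical multiplier argument behind the generalised Neyman--Pearson lemma \cite{DW} suffices, and it needs no extra moment. We use one fact \cite[Theorem 23.4]{Roc}: a finite convex function on a convex subset of $\R^N$ has a subgradient at every point of the relative interior.

\begin{Theorem}\label{th:dual}
Under Assumptions \ref{ass:G} and \ref{ass:lin}, for every probability $\mu$ on $\cS$,
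\[
V_\MQH=\sup_{\Phi\in\R^N}J(\Phi)=\sup_{\Phi\in\R_+^N}J(\Phi)=\sup_{0=\Phi^1\le\dots\le\Phi^N}J(\Phi).
\]
The suprema are attained if $\mu$ has full support.
\end{Theorem}

\begin{proof}
\textbf{Step 1.} For $P\in\sP_\mu$, we have $H\cdot P\ge\min_n(H^n-\Phi^n)+\Phi\cdot P$. Taking expectations gives $v(\mu)\ge J(\Phi)$ for all $\Phi$.

\smallskip\noindent
\textbf{Step 2.} The function $v$ is finite because $H$ is integrable and $\sP_q$ contains the constant plan $q$. It is convex because convex combinations of plans are plans. Let $S$ be the support of $\mu$, so that $\mu$ lies in the relative interior of the face $\Sigma_S$ spanned by $(e_n)_{n\in S}$. There is then $\Phi\in\R^N$ such that
\[
v(q)\ge v(\mu)+\Phi\cdot(q-\mu),\qquad q\in\Sigma_S.
\]
Let $\chi$ be the smallest $n\in S$ minimising $H^n-\Phi^n$, and let $q\in\Sigma_S$ be its law. Then
\[
\E\Big[\min_{n\in S}(H^n-\Phi^n)\Big]+\Phi\cdot\mu=\E[H^\chi]-\Phi\cdot(q-\mu)\ge v(q)-\Phi\cdot(q-\mu)\ge v(\mu).
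\]
If $S=\cS$, the left-hand side is $J(\Phi)$. Otherwise, by monotone convergence, it is the limit of $J$ when the coordinates outside $S$ are sent to $-\infty$. With Step 1 and \eqref{eq:v}, this proves the first equality, with attainment if $S=\cS$.

\smallskip\noindent
\textbf{Step 3.} Given $\Phi\in\R^N$, set $\tilde\Phi^n:=\max_{k\le n}\Phi^k\ge\Phi^n$. Since $H^n$ is non-decreasing in $n$,
\[
\min_n(H^n-\tilde\Phi^n)=\min_{(k,n):\,k\le n}(H^n-\Phi^k)=\min_k(H^k-\Phi^k).
\]
Hence $J(\tilde\Phi)\ge J(\Phi)$. Subtracting $\tilde\Phi^1$ from every coordinate leaves $J$ unchanged, which proves the remaining claims.
\end{proof}

The second supremum is the dual formula of \cite{BCY}. The third is their reduced formula, in the variables $\zeta^n=\Phi^{n+1}$, $1\le n\le N-1$.

\section{Conclusion}

We have proved the Kantorovich representation of the MQH price in its full generality, together with the dual formula in linear markets. Besides completeness, the argument uses two features of the model. The Brownian filtration provides fresh randomness arbitrarily close to maturity, although it reveals almost everything beforehand. The deflators of the market move uniformly little over short times. It would be interesting to know what replaces these features in incomplete markets, a direction already raised in \cite{BCY}.

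\begin{thebibliography}{99}

\bibitem{BCY}
C.~Bénézet, J.-F.~Chassagneux and M.~Yang.
An optimal transport approach to the multiple quantile hedging problem.
arXiv:2308.01121, 2023.

\bibitem{FL}
H.~Föllmer and P.~Leukert.
Quantile hedging.
\emph{Finance and Stochastics}, 3(3):251--273, 1999.

\bibitem{BV}
B.~Bouchard and T.~N.~Vu.
A stochastic target approach for P\&L matching problems.
\emph{Mathematics of Operations Research}, 37(3):526--558, 2012.

\bibitem{BET}
B.~Bouchard, R.~Elie and N.~Touzi.
Stochastic target problems with controlled loss.
\emph{SIAM Journal on Control and Optimization}, 48(5):3123--3150, 2009.

\bibitem{BER}
B.~Bouchard, R.~Elie and A.~Réveillac.
BSDEs with weak terminal condition.
\emph{Annals of Probability}, 43(2):572--604, 2015.

\bibitem{BNP}
C.~Bénézet, C.~Nefzaoui-Blanchard and S.~Pulido.
Error analysis for the numerical approximation of the quantile hedging problem.
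arXiv:2611.26673, 2026.

\bibitem{XXZ}
M.~Xu, Z.~Q.~Xu and X.~Y.~Zhou.
$g$-Expectation of distributions.
arXiv:2208.06535, 2022.

\bibitem{EPQ}
N.~El Karoui, S.~Peng and M.-C.~Quenez.
Backward stochastic differential equations in finance.
\emph{Mathematical Finance}, 7(1):1--71, 1997.

\bibitem{PP}
É.~Pardoux and S.~Peng.
Adapted solution of a backward stochastic differential equation.
\emph{Systems \& Control Letters}, 14(1):55--61, 1990.

\bibitem{PC}
G.~Peyré and M.~Cuturi.
Computational optimal transport.
\emph{Foundations and Trends in Machine Learning}, 11(5--6):355--607, 2019.

\bibitem{DW}
G.~B.~Dantzig and A.~Wald.
On the fundamental lemma of Neyman and Pearson.
\emph{Annals of Mathematical Statistics}, 22(1):87--93, 1951.

\bibitem{Roc}
R.~T.~Rockafellar.
\emph{Convex Analysis}.
Princeton University Press, 1970.

\end{thebibliography}

\end{document}
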